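\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\XD}{X_{\boldsymbol D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\cT}{\mathcal T}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\B}{\mathrm B}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sM}{\mathsf M}
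\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Subanalyticity of the tame parahoric correspondence]{The tame parahoric nonabelian Hodge correspondence with varying weights is a subanalytic homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group, complex or real. We put all semistable logahoric $G$-Higgs torsors of degree zero on a punctured curve into one moduli space, in which the real weights and the residues are free to move. We do the same for filtered local systems and, for complex $G$, for logahoric connections. We prove that the nonabelian Hodge correspondence is a homeomorphism between these spaces and that it is subanalytic. No genericity is assumed: weights may cross walls, residues may degenerate, and stable objects may become polystable. The correspondence is not differentiable in general, even at stable points.
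\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemann surface, harmonic metrics match polystable Higgs bundles of degree zero with semisimple local systems, and the resulting bijection of moduli spaces is a homeomorphism \cite{Si92,Si94}. On a punctured curve $\XD=X\setminus\bD$ each object also carries weights, which record the growth of the metric at the punctures. Simpson \cite{Si90} proved the correspondence for vector bundles in this setting. For other structure groups the weights lead to parahoric torsors, as Boalch \cite{Bo} observed.

Huang, Kydonakis, Sun and Zhao \cite{HKSZ} treat a connected complex reductive group. Their main theorem on moduli gives a homeomorphism between the Dolbeault, de Rham and Betti spaces of \emph{stable} objects with \emph{fixed rational} weights and \emph{fixed} Levi factors of the residues. These spaces are pieces of a larger one. Already a path in the character variety of $\XD$ moves the Dolbeault weights through irrational values and across the walls of the alcove, and changes the nilpotent part of the residue. At such a crossing the asymptotic form of the harmonic metric jumps, since powers of $|z|$ turn into powers of $\log|z|$. In this article we study the regularity of the correspondence on the whole space.

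\subsection{Examples}\label{ss:examples}
Two computations show what cannot be expected.

\subsection*{Higgs fields}
Let $X$ have genus at least two, let $\bD=\{x\}$, and let $E$ be a stable bundle of rank $n\geq3$ and degree zero, with weights zero. The residue map $H^0(X,\End E\otimes K_X(x))\to\mathfrak{sl}(E_x)$ is onto, by Serre duality. So there are Higgs fields $\varphi_q=\varphi_0+q\varphi'$, $q\in\C$, whose residue is the companion matrix of $s^n-q$. All the pairs $(E,\varphi_q)$ are stable. By Simpson's table (Theorem \ref{thm:SM} below), the monodromy around $x$ has trace
\[
\sum_{s^n=q}e^{4\pi\operatorname{Im}s}=n+4\pi^2n|q|^{2/n}+O(|q|^{3/n}).
\]
Thus the correspondence is not Lipschitz on the stable locus, and no H\"older exponent works for all groups.

\subsection*{Connections}
On $\mathbb P^1\setminus\{0,\infty\}$ the connection $d+c\,dz/z$ has monodromy $e^{-2\pi ic}$. This map has infinite discrete fibres, so it is not definable in any o-minimal structure. Hence a definability statement that includes connections must be restricted to bounded sets.

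\subsection{Main Results}
Let $X$ be a smooth connected projective curve and $\bD\subset X$ a nonempty finite set. Let $G$ be a connected complex reductive group, or the identity component of a real reductive algebraic group. In \S\ref{s:objects} we define three spaces of S-equivalence classes of semistable objects of degree zero:
\begin{itemize}
\item $\cM_\Dol(G)$, for logahoric Higgs torsors with arbitrary real weights and residues;
\item $\cM_\dR(G)$, for logahoric connections with arbitrary real weights and residues, when $G$ is complex;
\item $\cM_\B(G)$, for filtered $G$-local systems with arbitrary real weights and monodromies.
\end{itemize}
Their topologies come from convergence of weights, transition functions, holomorphic forms and representations. No metric enters the definition. Let $\cH_G/K$ be the space of tame harmonic $G$-bundles, with smooth convergence on compact subsets of $\XD$.

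\begin{thm}[Theorem \ref{thm:homeo}]\label{thm:A}
The space $\cH_G/K$ is locally compact and metrizable, and the natural maps from it to $\cM_\Dol(G)$, $\cM_\dR(G)$ and $\cM_\B(G)$ are homeomorphisms.
\end{thm}

A \emph{bounded family} is a family of semistable objects parametrized by a relatively compact subanalytic subset of $S\times W$. Here $S$ is the base of an algebraic family without weights and $W$ is a closed polyhedron of weights (Definition \ref{def:family}).

\begin{thm}[Theorem \ref{thm:sub}]\label{thm:B}
The homeomorphisms $\cM_\Dol(G)\cong\cM_\dR(G)\cong\cM_\B(G)$ are subanalytic. That is, if $\mathcal A$ and $\mathcal A'$ are bounded families on two of the three sides, then
\[
\{(a,a')\in\mathcal A\times\mathcal A' : a\text{ and }a'\text{ correspond}\}
\]
is a subanalytic set.
\end{thm}

By the first example, ``subanalytic'' cannot be replaced by ``real analytic'', by ``$C^1$'' or by ``Lipschitz''. The logarithms in the metric nevertheless leave no trace in the moduli.

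\begin{cor}\label{cor:arc}
Let $\tau\mapsto a(\tau)$, $0\le\tau\le1$, be a real analytic arc in a bounded family of Higgs torsors, along which the weights and residues may vary. Let $\rho_\tau$ be the corresponding representations. For each $c\in\pi_1(\XD)$, the function $\tr\rho_\tau(c)$ is given near $0$ by a convergent power series in $\tau^{1/N}$, for some $N$.
\end{cor}

\begin{cor}\label{cor:char}
The whole character variety $\Hom(\pi_1(\XD),G)/\!\!/G$ is subanalytically homeomorphic to the closed subspace of $\cM_\Dol(G)$ on which the graded residues have purely imaginary eigenvalues. In particular, rescaling the Higgs field defines a continuous action of $\R_{>0}$ on it.
\end{cor}

To compare with \cite{HKSZ}, let $G$ be complex, and fix at each puncture a real weight $\alpha$ and an element $s$ of the Cartan subalgebra. Objects \emph{of type $(\alpha,s)$} have the following local data, with no condition on nilpotent parts.
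\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
&Dolbeault&de Rham&Betti\\\hline
weights&$\alpha$&$\alpha-(s+\bar s)$&$-(s+\bar s)$\\\hline
semisimple parts&$s$&$\alpha+s-\bar s$&$\exp(-2\pi i(\alpha+s-\bar s))$\\\hline
\end{tabular}
\end{center}

\begin{cor}\label{cor:fixed}
Let $M$ and $M'$ be moduli varieties, obtained as good quotients, for the semistable objects of degree zero and type $(\alpha,s)$ on two of the three sides. Then the correspondence $M\to M'$ is a homeomorphism with subanalytic graph. In particular it is locally bi-H\"older.
\end{cor}

For constructions of such varieties see \cite{KSZ,HKSZ,HS}. Theorems \ref{thm:A} and \ref{thm:B} do not depend on them.

Theorem \ref{thm:A} rests on a decay estimate for the curvature which is uniform in all local data. For Theorem \ref{thm:B} we do not follow the metric at all. We embed the harmonic bundles near a given one, as twistor sections, into a finite dimensional real analytic space $Z$. A degree computation on $\mathbb P^1$ shows that very general harmonic bundles fill connected components of a smooth part of $Z$. After two punctures are added, Theorem \ref{thm:A} shows that every harmonic bundle on $\XD$ lies in the closure of these components.

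\subsection{Relation to Previous Works}
We do not claim the bijection on polystable objects as new. It is due to Simpson \cite{Si90} for $\GL_n$, and is treated for principal bundles by Biquard--Garc\'ia-Prada--Mundet i Riera \cite{BGM}, who include real groups, and in \cite{HKSZ}. The real case is left aside in \cite{HKSZ} because of a condition on model metrics. In \S\ref{s:bijection} we derive the version we need from \cite{Si90}, by the Tannakian method of \cite[\S6]{Si92}, which uses no model metric.

The homeomorphisms in \cite{BGM,HKSZ,HS} are for fixed local data. Bakker--Brunebarbe--Tsimerman \cite{BBT} prove one for vector bundles with trivial weights and nilpotent residues; see \cite{Tr} for higher dimension. Lee and Lee \cite{LL} point out that continuity across nilpotent orbits needs a separate proof. Huang and Su \cite[Proposition 2.5]{HSu} give one for complex $G$ and fixed closures of conjugacy classes with generic semisimple parts. Varying weights are studied for stable vector bundles by Kim--Wilkin \cite{KW}, who prove analytic dependence away from degenerate local data and treat the limit from cones to cusps; see also \cite{DFY}. Mochizuki \cite[\S4]{Mo09} proves continuity for particular perturbations of the weights. None of these works addresses subanalyticity at degenerate points.

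Our twistor space is a local form of the construction of Deligne and Hitchin. For open curves it was developed by Simpson \cite{Si23}, for harmonic bundles with irreducible spectral curve and multiplicity-free spectrum at the punctures, and in \cite{BBT} for nilpotent residues. We also use Donaldson's solution of the Dirichlet problem \cite{Do}.

\subsection{Organization of the Paper}
The objects and their moduli spaces are defined in \S\ref{s:objects}. The uniform estimates are in \S\ref{s:harmonic}. We prove that the correspondence is a bijection in \S\ref{s:bijection}, a homeomorphism in \S\ref{s:homeo}, and subanalytic in \S\ref{s:sub}.

\subsection*{Terminology}
The parahoric group of a weight $\alpha$ consists here of all loops $g$ for which $z^\alpha g^{\pm1}z^{-\alpha}$ is bounded at $0$. This is the analytic definition in \cite{Bo} and \cite[\S2.1]{HKSZ}. It contains the connected Bruhat--Tits group with finite index. \emph{Definable} means definable in the o-minimal structure $\R_{\rm an}$. Bounded definable sets are exactly the relatively compact subanalytic sets. Definable sets are stable under first order constructions and have finitely many connected components, each definable \cite{BM,DM}.

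\section{Logahoric Objects and Filtered Local Systems}\label{s:objects}

\subsection{Groups}
We embed $G$ in $\GL_n(\C)$ in the \emph{complex case}, and in $\GL_n(\R)$ in the \emph{real case}, so that it is stable under $g\mapsto g^*$. Let $G^c$ be its Zariski closure in $\GL_n(\C)$. Put $K=G\cap\U(n)$, let $\mathfrak g=\mathfrak k\oplus\mathfrak m$ be the Cartan decomposition, let $H\subset G^c$ be the complexification of $K$, and put $\mathfrak m^c=\mathfrak m+i\mathfrak m$. In the complex case $H=G$ and $\mathfrak m^c=\mathfrak g$. Let $i\mathfrak t$ be the Lie algebra of a maximal torus of $K$. The elements of $\mathfrak t$ are the \emph{weights}.

Let $\bullet$ stand for $\Dol$, $\dR$ or $\B$, where $\dR$ occurs only in the complex case. The structure group on side $\bullet$ is $\Gamma=H$ for $\Dol$ and $\dR$, and $\Gamma=G$ for $\B$. In the real case put $\iota(g)=(g^{\rm T})^{-1}$ on the Dolbeault side and $\iota(g)=\bar g$ on the Betti side. In the complex case let $\iota$ be the identity. Then $\iota$ preserves $G^c$, it commutes with $*$, and $\Gamma$ is the identity component of $(G^c)^\iota$.

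A hermitian matrix $\nu$ defines a filtration $F(\nu)$ of $\C^n$, in which $F^{\ge a}$ is the sum of the eigenspaces with eigenvalue at least $a$. Its stabilizer in $\GL_n(\C)$ is denoted by $P(\nu)$. A reductive subgroup of $\GL_n(\C)$ is the common stabilizer of its invariant tensors. If it is stable under $*$ and $w$ is an invariant tensor, then so is $w^*=\langle\,\cdot\,,w\rangle$.

\subsection{Presentations}
Choose disjoint coordinate discs $\{|z|<100\}$ centred at the punctures, and a base point $o$ outside them. Let $X_0$ be the complement of the discs $\{|z|\le1/2\}$. Join $o$ to each point $z=1$ so that the resulting loops $c_x$ belong to a standard system of generators of $\pi_1(\XD,o)$.

\begin{defn}
Let $\lambda\in\C$, with $\lambda=0$ in the real case. A \emph{$\lambda$-presentation} consists of weights $\alpha_x\in\mathfrak t$ and holomorphic maps $g_x:\{1/2<|z|<1\}\to H$ for $x\in\bD$, and a holomorphic $\mathfrak m^c$-valued one-form $\omega$ on $X_0$. We require that
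\[
\omega_x=\Ad(g_x)\omega-\lambda\,dg_x\,g_x^{-1}
\]
extend holomorphically to $0<|z|<1$, and that $z^{\alpha_x}(z\omega_x/dz)z^{-\alpha_x}$ be bounded near $0$.

A \emph{Betti presentation} consists of a homomorphism $\rho:\pi_1(\XD,o)\to G$ and elements $\gamma_x\in\mathfrak m$ such that $\rho(c_x)\in P(\gamma_x)$.
\end{defn}

A $\lambda$-presentation defines a parahoric $H$-torsor with the logarithmic $\lambda$-connection $\DD=\lambda d+\omega$ and a frame at $o$. For $\lambda=0$ this is a logahoric Higgs torsor, and for $\lambda=1$ a logahoric connection. Each of these has a presentation, because holomorphic bundles with connected structure group on an open Riemann surface are trivial. An \emph{isomorphism} is an isomorphism of $H$-bundles on $\XD$ which preserves $\DD$, and whose matrix $f$ near $x$ makes $z^{\alpha'_x}fz^{-\alpha_x}$ and its inverse bounded. On the Betti side it is an element of $G$ which conjugates the representations and matches the filtrations $F(\gamma_x)$.

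We give the sets of presentations the topology of locally uniform convergence of all data. It is metrizable. The group $\Gamma$ acts continuously, by changing the frame.

Through $\C^n$, a presentation $\xi$ defines a framed filtered Higgs bundle, connection or local system $E(\xi)$ in the sense of \cite{Si90}. In the holomorphic cases the lattice $E(\xi)_b$ consists of the sections $v$ with $|z^{\alpha_x}v|=O(|z|^{b})$. The degree is $\deg E(\xi)_0$ plus the sum of the weights in $[0,1)$. The degree of a filtered local system is the sum of its weights. Subobjects are invariant subbundles, meromorphic at $\bD$, with the induced filtrations.

\subsection{Stability Conditions}\label{ss:stability}
Let $\nu\in\Lie\Gamma$ be hermitian. A \emph{compatible reduction of type $\nu$} is a reduction of the $\Gamma$-bundle on $\XD$ to $\Gamma\cap P(\nu)$ whose induced filtration $E^{\ge a}$ of $E(\xi)$ is by subobjects. Its degree is
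\[
\sum_a a\,\deg(E^{\ge a}/E^{>a}).
\]
This is the parahoric degree for the dominant character $\tr(\nu\,\cdot)$, written in the representation $\C^n$. The object is \emph{semistable} if all these degrees are $\le0$. Central $\nu$ are allowed, so the condition of degree zero is included. A reduction of degree zero is \emph{admissible}.

A compatible reduction has a \emph{graded object}. In the holomorphic cases take $\nu\in\mathfrak t$. A point of the affine building and a parabolic subgroup lie in a common apartment. So near each puncture some frame of the reduction, together with some weight, defines the given filtration. As $H\cap P(\nu)$ is connected, the object then has a presentation with $g_x$ in $P(\nu)$ and $\omega$ in $\Lie P(\nu)$. Its conjugates by $e^{-t\nu}$ converge as $t\to\infty$, and the limit is the graded object. On the Betti side the same limit exists, because two filtrations have a common splitting in $G$. In rank $n$ this is the usual associated graded.

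Two presentations of the limit differ by changes of frames, which can be applied to the whole family. Hence \emph{every presentation of the graded object is a limit of presentations isomorphic to $\xi$}.

A semistable object is \emph{polystable} if it is isomorphic to the graded object of each admissible reduction. In particular stable objects, for which only $\nu$ central in $\mathfrak g^c$ are admissible, are polystable.

\begin{defn}
\emph{S-equivalence} is the relation on semistable presentations generated by isomorphism and by passing to the graded object of an admissible reduction. The space $\cM_\bullet(G)$ is the set of equivalence classes with the quotient topology.
\end{defn}

\begin{rem}\label{rem:quot}
Convergence of presentations agrees with convergence in algebraic families. An algebraic family has, locally on its base, presentations that depend continuously on the parameter. Conversely let $\xi_k\to\xi$, and suppose that $b$ is not a weight of $E(\xi)$ or that the weights are constant. After a fixed ample twist, the global sections of $E(\xi_k)_b$ are the kernels of surjective \v Cech operators which converge in norm. These bundles therefore define convergent points of a Quot scheme. Frames, flags, $\lambda$-connections and the tensors defining the structure group converge with them.
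\end{rem}

\section{Tame Harmonic $G$-Bundles}\label{s:harmonic}

\subsection{Basic Definitions}
A \emph{harmonic $G$-bundle} on $\XD$ is a $K$-bundle with a connection $A$ and an $\mathfrak m^c$-valued $(1,0)$-form $\phi$ such that $\bar\partial_A\phi=0$ and $F_A+[\phi,\phi^*]=0$. It is \emph{tame} if the coefficients $\chi_j$ of the characteristic polynomial of $\phi$ lie in $H^0(X,K_X(\bD)^j)$. Let $\cH_G$ be the space of tame harmonic $G$-bundles with a frame at $o$. Its topology is smooth convergence on compact sets, modulo gauge. For $\eta\in\cH_G$ put $\ell(\eta)=\max_j\|\chi_j\|^{1/j}$, and let $h$ be the metric of the associated vector bundle.

For $\lambda\in\C$, let $E^\lambda(\eta)$ be this vector bundle with the holomorphic structure $\bar\partial_A+\lambda\phi^*$ and the $\lambda$-connection $\lambda\partial_A+\phi$. For $\lambda\ne0$, let $L^\lambda(\eta)$ be the local system of $d_A+\lambda^{-1}\phi+\lambda\phi^*$, and let $\rho_\lambda$ be its monodromy. Both are filtered by growth: a section has weight $\ge b$ if its norm is $O(|z|^{b-\varepsilon})$ for every $\varepsilon>0$. For $u=(a,s)\in\R\times\C$ put
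\begin{align*}
\mathfrak p(\lambda,u)&=a-2\operatorname{Re}(\lambda\bar s),&
\mathfrak e(\lambda,u)&=s+a\lambda-\bar s\lambda^2,\\
\mathfrak b(\lambda,u)&=-\operatorname{Re}(s/\lambda+\lambda\bar s),&
\sM(\lambda,u)&=\exp(-2\pi i\,\mathfrak e(\lambda,u)/\lambda).
\end{align*}
For each $\lambda\neq0$, the pair $(\mathfrak b,\sM)$ is a diffeomorphism from $\R/\Z\times\C$ to $\R\times\C^*$.

We use the following results on vector bundles. They are due to Simpson \cite{Si90} for $\lambda=0,1$, and to Mochizuki \cite{Mo07,Mo09} in general. Parts (b) and (c) are summarized in \cite[\S\S2.3, 2.4, 4.1]{Si23}, where weights have the opposite sign. A morphism of harmonic bundles is a parallel map which commutes with $\phi$ and $\phi^*$.

\begin{thm}\label{thm:SM}
\begin{enumerate}
\item[(a)] Each functor $E^\lambda$, respectively $L^\lambda$, is an equivalence from tame harmonic bundles to polystable filtered logarithmic $\lambda$-connections, respectively polystable filtered local systems, of degree zero. It respects sums, tensor products and duals.
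\item[(b)] At each puncture a tame harmonic bundle has a \emph{spectrum} $u_1,\dots,u_n\in\R/\Z\times\C$. The pairs (weight, eigenvalue of the graded residue) of $E^\lambda$ are the $(\mathfrak p,\mathfrak e)(\lambda,\tilde u)$, where $\tilde u$ runs over the lifts of the $u_i$. The pairs (weight, eigenvalue of the graded monodromy) of $L^\lambda$ are the $(\mathfrak b,\sM)(\lambda,u_i)$.
\item[(c)] If $b$ is not a weight of $E^\mu$, then the lattices $E^\lambda_b$ form a holomorphic family of logarithmic $\lambda$-connections for $\lambda$ near $\mu$. It extends the natural family on $\XD$.
\end{enumerate}
\end{thm}

\subsection{Local Study}
Give $\XD$ a conformal metric equal to $|dz/z|^2$ on the discs. In a coordinate $w$, write $\phi=\Phi\,dw$ and let $\mu_i$ be the eigenvalues of $\Phi$. Hitchin's equations and Henrici's inequality \cite{He} give
\begin{gather}
\partial_w\partial_{\bar w}|\Phi|^2=|\nabla_w\Phi|^2+|[\Phi,\Phi^*]|^2,\label{eq:bochner}\\
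0\le|\Phi|^2-\textstyle\sum|\mu_i|^2\le C_n|[\Phi,\Phi^*]|.\label{eq:henrici}
\end{gather}
If $|\mu_i|\le M$ on $|w|<1$, then $v=|\Phi|^2-nM^2$ satisfies $\Delta v\ge c\,v_+^2$. Comparison with $C(1-|w|^2)^{-2}$ gives Simpson's bound
\begin{equation}\label{eq:sup}
|\Phi(0)|\le C(1+M).
\end{equation}
So $|\phi|\le C(1+\ell)$, and the curvature is bounded in terms of $\ell$. By Uhlenbeck's theorem \cite{Uh} and elliptic regularity, $\ell$ is a proper function on $\cH_G$. The $\chi_j$, countably many holonomies of $A$ and countably many parallel translates of $\phi$ then embed $\cH_G$ properly in $\C^{\mathbb N}$. Thus $\cH_G$ and $\cH_G/K$ are locally compact and metrizable.

At a puncture take $w=\log z$ and $t=-\log|z|$. Let $\kappa(t)^2$ be the maximum of the right side of \eqref{eq:bochner} on the circle at height $t$.

\begin{lem}\label{lem:decay}
For $T\ge0$ we have $\int_T^\infty\kappa\,dt\le C/(1+T)$, where $C$ depends only on a bound for $\ell$.
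\end{lem}

\begin{proof}
Write the spectrum as $u_i=(a_i,s_i)$. The characteristic polynomial of $\Phi$ has bounded holomorphic coefficients on the disc, so $\sum|\mu_i|^2=\sum|s_i|^2+O(e^{-t/n})$ uniformly. Let $f(t)$ be the mean of $|\Phi|^2-\sum|s_i|^2$ on the circle at height $t\ge-2$. It is bounded, and convex by \eqref{eq:bochner}, hence nonincreasing. By \eqref{eq:henrici} it is nonnegative and
\[
f^2\le C_1f''+C_1e^{-2t/n}.
\]
In particular $f\to0$. For large $M$, the function $g=M(1+t)^{-2}$ satisfies $g^2>C_1g''+C_1e^{-2t/n}$ for $t\geq0$, and $g(0)\ge f(0)$. So $f-g$ has no positive maximum, and $f\le g$. By convexity,
\[
\int_T^\infty f''=-f'(T)\le 2f(T/2)/T\le CT^{-3}.
\]
The sections $\Psi=\nabla_w\Phi$ and $\Xi=[\Phi,\Phi^*]$ satisfy the elliptic system
\[
\nabla_{\bar w}\Psi=[\Xi,\Phi],\qquad\nabla_w\Xi=[\Psi,\Phi^*].
\]
Since $\Phi$ and the curvature are bounded, interior estimates give $\kappa(t)^2\le C\int_{t-1}^{t+1}f''$. Thus $\kappa$ is bounded, and by Cauchy--Schwarz $\int_T^{2T}\kappa\le C/T$ for $T\ge2$. Sum over dyadic intervals.
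\end{proof}

In the next statement the real case is restricted to $E^0$ and $L^1$.

\begin{prop}\label{prop:conv}
The framed objects $E^\lambda(\eta)$ and $L^\lambda(\eta)$, with their structure groups, have presentations. Let $\eta_k\to\eta$ in $\cH_G$ and $\lambda_k\to\lambda$. Along a subsequence, the $E^{\lambda_k}(\eta_k)$ have presentations converging to one of $E^\lambda(\eta)$. If $\lambda\ne0$, the Betti presentations of $L^{\lambda_k}(\eta_k)$ converge to that of $L^\lambda(\eta)$.
\end{prop}

\begin{proof}
All constants are locally uniform in $(\eta,\lambda)$. Put $\psi(t)=\int_0^t\int_\tau^\infty\kappa$. Then $\psi''=-\kappa$, and $0\le\psi\le C\log(1+t)$ by Lemma \ref{lem:decay}.

On the cylinder $0\le t\le T$, the holomorphic bundle $E^\lambda$ has a flat metric $h_T$ equal to $h$ on the boundary \cite[Theorem 1]{Do}. Put $k_T=h^{-1}h_T$. If $v$ is an $H$-invariant tensor, then $|v|^2_{h_T}$ and $|v^*|^2_{h_T}$ are subharmonic, with the constant boundary value $|v|_h^2$. Hence $\langle(k_T+k_T^{-1}-2)v,v\rangle_h\le0$, so $k_Tv=v$. Therefore $h_T$ is a reduction of the $H$-bundle to $K$.

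The Chern curvature of $(E^\lambda,h)$ is $(1+|\lambda|^2)F_A$. By \cite[Lemma 3.1]{Si88}, $\Delta\log\tr k_T^{\pm1}\ge-C\kappa$. The maximum principle gives $\log\tr k_T^{\pm1}\le\log n+C\psi$. The holonomy of $h_T$ is conjugate in $K$ to $e^{-2\pi i\alpha}$, with $\alpha$ in a fixed compact subset of $\mathfrak t$. A parallel $K$-frame multiplied by $z^\alpha$ is then a single valued holomorphic $H$-frame $e$, and
\begin{equation}\label{eq:frame}
C^{-1}(1+t)^{-C}|z^\alpha v|\le|ev|_h\le C(1+t)^C|z^\alpha v|\qquad(v\in\C^n).
\end{equation}
Let $T\to\infty$ and use Montel's theorem. We get a pair $(e,\alpha)$ satisfying \eqref{eq:frame} on the punctured unit disc, and such a pair defines the growth filtration. The frames obtained for $(\eta_k,\lambda_k)$ are locally bounded, with their inverses, and solve convergent $\bar\partial$-equations. So a subsequence converges, together with the weights, and the limit satisfies \eqref{eq:frame} for $(\eta,\lambda)$.

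On the compact bordered surface $\overline{X_0}$ the limit bundle is holomorphically trivial, and $\bar\partial$ has a bounded right inverse. The implicit function theorem gives convergent holomorphic frames there, which we normalize at $o$. This proves the holomorphic statements.

In a flat frame along the ray $z=e^{-t}$, the metric is a curve $c(t)$ in $G/K$. Its speed is bounded, and so is the distance from $c(0)$ to the base point. Its acceleration is a bounded linear expression in $\nabla\Phi$, $\nabla\Phi^*$ and $[\Phi,\Phi^*]$, so it is at most $C\kappa$. Let $c_T$ be the geodesic which agrees with $c$ at $0$ and $T$. Nonpositive curvature gives $d(c,c_T)''\ge-C\kappa$, hence $d(c,c_T)\le C\psi$. Take a limit of the $c_T$, and replace it by the asymptotic ray from the base point. We get a bounded $\gamma\in\mathfrak m$ for which \eqref{eq:frame} holds along the ray, with the flat frame for $e$ and $\gamma$ for $\alpha$. This again passes to limits. Since the filtration determines $\gamma$, the whole sequence converges.
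\end{proof}

\subsection{A Bound for the Higgs Field}
Fix a finite symmetric generating set of $\pi_1(\XD,o)$.

\begin{prop}\label{prop:proper}
Suppose that the weights of $L^1(\eta)$ are bounded by $C_0$, and that for some hermitian metric $p_0$ on $\C^n$ the generators act under $\rho_1$ with norm at most $C_0$. Then $\ell(\eta)$ is bounded in terms of $C_0$.
\end{prop}

\begin{proof}
Assume $\ell\ge1$. By Theorem \ref{thm:SM}(b) the $s_i$ are bounded. Regard $h$ as an equivariant harmonic map to $\GL_n(\C)/\U(n)$, so that $|dh|$ is a constant multiple of $|\phi|$. The eigenvalues of $\Phi/\ell$ are within $Ce^{-t/n}$ of the $s_i/\ell$. By \eqref{eq:sup}, $|dh|\le C\ell$ everywhere, and $|dh|\le C(1+\ell e^{-t/n})$ on the ends. For the metric $h(o)$ the generators therefore have norm at most $e^L$, with $L=C\ell$.

In a suitable $h(o)$-orthonormal basis, $p_0=\operatorname{diag}(e^{2d_i})$ with $d_1\ge\dots\ge d_n$. Define $p=\operatorname{diag}(e^{2d_i'})$ by $d'_n=0$ and $d_i'-d_{i+1}'=\min(d_i-d_{i+1},L)$. Let $(r_{ij})$ be a generator. Either $d'_i-d'_j\le d_i-d_j$, or $d'_i-d'_j\le-L$. In both cases $|r_{ij}|e^{d_i'-d_j'}\le\max(C_0,1)$. So the generators move $p$ a bounded distance, and $d(p,h(o))\le C\ell$.

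Retract $\XD$ onto a bouquet of circles and send the edges to geodesics. This gives an equivariant map $h'$ with $h'(o)=p$ and $|dh'|\le C$. Let $\Sigma_T$ be the surface cut off at $t=T$. On it $d(h,h')\le C\ell(1+T)$. The energy is convex along the geodesic homotopy from $h$ to $h'$, and its first variation at $h$ is a boundary term. Hence
\[
\int_{\Sigma_T}|dh|^2\le\int_{\Sigma_T}|dh'|^2+2\int_{\partial\Sigma_T}|dh|\,d(h,h')
\le C(1+T)(\ell+\ell^2e^{-T/n}).
\]
The left side is at least $c\ell^2$, because $|\chi_j|\le C|\phi|^j$ and the $\chi_j$ lie in finite dimensional spaces. The constants do not depend on $T$. Choose $T$ with $C(1+T)e^{-T/n}<c/2$.
\end{proof}

\section{Tame Parahoric Nonabelian Hodge Correspondence: Objects}\label{s:bijection}

\subsection{Reductions of Structure Group}\label{ss:tannaka}
Fix a side. Let $\cT$ be the abelian category of semistable filtered Higgs bundles, connections or local systems of degree zero. The fibre at $o$ is an exact faithful functor on it. By Theorem \ref{thm:SM}(a) and Jordan--H\"older filtrations, $\cT$ is closed under tensor products and duals. So it is a Tannakian category, with group $\Pi$. As $\bD\neq\emptyset$, there are rank one objects of every real degree. Twisting by them shows that all tensor products of semistable objects are semistable. Hence Harder--Narasimhan filtrations, indexed by slope, respect tensor products and duals.

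Let $\xi$ be a presentation. Each $G^c$-invariant tensor defines a morphism from the unit object to a tensor space of $E(\xi)$. In the real case $E(\xi)$ also has a real structure (Betti side), or a symmetric form for which the Higgs field is symmetric (Dolbeault side). Through this structure $\iota$ acts on filtrations by subobjects and on harmonic metrics, by conjugation or duality.

\begin{lem}\label{lem:criterion}
Let $F$ be an $\iota$-invariant $\R$-filtration of $E(\xi)$ by subobjects. If all $G^c$-invariant tensors lie in the step $F^{\ge0}$ of the induced filtrations, then $F$ comes from a compatible reduction.
\end{lem}

\begin{proof}
In a $\Gamma$-frame at any point, write $F=F(\nu)$ with $\nu$ hermitian. If $w$ is an invariant tensor, then $w$ and $w^*$ both lie in $F^{\ge0}$, so $\nu w=0$. Hence $\nu\in\Lie G^c$, and $\nu\in\Lie\Gamma$ by $\iota$-invariance. The filtrations of this kind with given jumps form finitely many compact $\Gamma$-orbits. As $\XD$ is connected, $F$ stays in one of them.
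\end{proof}

Suppose now that $E(\xi)\in\cT$. The frame gives a homomorphism $r_\xi:\Pi\to G^c$, and its image is stable under $\iota$. It determines $\xi$ up to framed isomorphism. Indeed, an isomorphism in $\cT$ which is the identity at $o$ respects the tensors and the $\iota$-structure. So it takes values in $(G^c)^\iota$, and in $\Gamma$ by connectedness.

The degree of a reduction is $\int\deg E^{\ge a}\,da$, and the integrand is $\le0$. So $\xi$ is semistable, and a reduction is admissible exactly when all its steps lie in $\cT$. For such filtrations the hypotheses of Lemma \ref{lem:criterion} can be checked at $o$. Thus admissible reductions correspond to hermitian $\nu\in\Lie\Gamma$ with $r_\xi(\Pi)\subset P(\nu)$, and the graded object has the homomorphism $\lim_{t\to\infty}e^{-t\nu}r_\xi e^{t\nu}$.

\subsection{Kobayashi--Hitchin Correspondence}
A harmonic metric on $E(\xi)$ is always required to induce the given filtrations.

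\begin{prop}\label{prop:KH}
\begin{enumerate}
\item[(i)] $\xi$ is semistable if and only if $E(\xi)\in\cT$. In that case $\xi$ has an admissible reduction whose graded object $\xi'$ has $E(\xi')$ polystable.
\item[(ii)] A harmonic metric on $E(\xi)$ which is standard at $o$ defines an element of $\cH_G$ whose associated framed object is $\xi$.
\item[(iii)] The following are equivalent: $\xi$ is polystable; $E(\xi)$ is polystable of degree zero; $\xi$ is isomorphic to the object of some $\eta\in\cH_G$. The class of $\eta$ in $\cH_G/K$ is unique.
\end{enumerate}
\end{prop}

\begin{proof}
(i) One direction was shown above. The Harder--Narasimhan filtration of $E(\xi)$ satisfies the hypotheses of Lemma \ref{lem:criterion}. The resulting reduction has degree $\sum a^2\operatorname{rk}(E^{\ge a}/E^{>a})$, which is positive unless $E(\xi)\in\cT$. This gives the converse.

Let $I=r_\xi(\Pi)$. By Borel--Tits \cite{BT}, the unipotent radical $R_u(I)$ canonically determines a parabolic subgroup $P\subset G^c$ with $I\subset P$ and $R_u(I)\subset R_u(P)$. Being canonical, $P$ is $\iota$-stable. Let $\nu$ be the hermitian element of $\Lie G^c$ with $\tr(\nu y)=\tr(\operatorname{ad}y|_{\Lie P})$ for $y\in\Lie P$. Then $P=G^c\cap P(\nu)$ and $\nu\in\Lie\Gamma$. The image of $I$ in the Levi factor is reductive, so the graded object is semisimple in $\cT$.

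(ii) By full faithfulness in Theorem \ref{thm:SM}(a), all harmonic metrics on $E(\xi)$ have the same $A$, $\phi$ and $\phi^*$. So each is determined by its value at $o$, and the given one is $\iota$-invariant. The invariant tensors are parallel and killed by $\phi$. Parallel transport of the frame at $o$ therefore reduces the $\Gamma$-bundle to $K$, and $\phi$ takes values in $\mathfrak m^c$.

(iii) The first condition implies the second by (i). Assume the second, and let $h$ be a harmonic metric. The group $I$ is reductive, and its invariant tensors are closed under $h$-adjoints. So $I^u=I\cap\U(h(o))$ is Zariski dense in $I$. If $h'$ is another harmonic metric, then $h^{-1}h'$ is an endomorphism of $E(\xi)$. Conversely, the pullback of $h$ by an automorphism is harmonic. Hence the values at $o$ of harmonic metrics are exactly the fixed points of $I^u$ in $\GL_n(\C)/\U(n)$.

This set is convex and $\iota$-stable. By Cartan's fixed point theorem it contains a point $p$ of the symmetric space of $G^c$. The midpoint of $p$ and $\iota p$ lies in $\Gamma/K$. After a change of frame it is the standard metric, and (ii) applies.

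If $\xi$ is the framed object of $\eta$, then $I$ is stable under $*$. So $I\subset P(\nu)$ implies that $I$ commutes with $\nu$, and $\xi$ is polystable. Finally, suppose that $g\in\Gamma$ conjugates the homomorphisms of $\eta$ and $\eta'$. Morphisms of harmonic bundles are closed under adjoints, so the unitary part of $g$ also conjugates them. It lies in $K$ and extends to a parallel isomorphism $\eta\to\eta'$.
\end{proof}

\section{Tame Parahoric Nonabelian Hodge Correspondence: Moduli Space}\label{s:homeo}

\subsection{Limits of Isomorphic Objects}

\begin{lem}\label{lem:sep}
Let $\xi_k\to\xi$ and $\xi_k'\to\xi'$, where all presentations are semistable and $\xi_k\cong\xi'_k$. Then $\xi$ and $\xi'$ have admissible reductions with isomorphic graded objects.
\end{lem}

\begin{proof}
We first claim that if $f_k:\Lambda^jE(\xi_k)\to\Lambda^jE(\xi_k')$ are morphisms and $f_k(o)$ converges, then the limit intertwines $\Lambda^jr_\xi$ and $\Lambda^jr_{\xi'}$. We use Hilbert--Schmidt norms. On the Betti side, $f$ is filtered exactly when $|e^{-t\gamma'_x}fe^{t\gamma_x}|\le|f|$ for all $t\geq0$, and this is a closed condition.

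On the other sides, $|z^{\alpha'_x}fz^{-\alpha_x}|^2$ is bounded and subharmonic for any morphism $f$. So on $|z|\le3/4$ it is bounded by its maximum on $|z|=3/4$. Normalize $f_k$ to have supremum one outside these discs. By Montel's theorem a subsequence converges to a nonzero morphism in $\cT$. This morphism does not vanish at $o$, and the claim follows.

Let $g_k\in\Gamma$ be the value at $o$ of an isomorphism $\xi_k\to\xi'_k$. Write $g_k=a_ke^{\nu_k}b_k$, with $a_k,b_k\in K$ and $\nu_k$ in a maximal abelian space $\mathfrak a$ of hermitian elements of $\Lie\Gamma$. Diagonalize $\mathfrak a$. Along a subsequence, $a_k$ and $b_k$ converge, and each difference of two entries of $\nu_k$ converges in $[-\infty,\infty]$. Let $\mathfrak a_0\subset\mathfrak a$ be the common kernel of the differences with finite limit. Then $\nu_k$ converges modulo $\mathfrak a_0$. After changing the frames by convergent sequences, we may assume that $g_k=e^{\nu_k}$ with $\nu_k\in\mathfrak a_0$.

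Now $\C^n=V_1\oplus\dots\oplus V_l$, where $\nu_k$ acts on the $V_j$ by decreasing scalars whose gaps tend to infinity. Put $V_{\le j}=V_1\oplus\dots\oplus V_j$ and $d_j=\dim V_{\le j}$. After rescaling, $\Lambda^{d_j}g_k$ and $\Lambda^{d_j+1}g_k$ converge to the orthogonal projections onto $\det V_{\le j}$ and $\det V_{\le j}\otimes V_{j+1}$. By the claim these projections are intertwiners. The first ones show that $r_{\xi'}$ is block upper triangular, that $r_\xi$ is block lower triangular, and that their diagonal blocks have equal determinants. The second ones then show that the diagonal blocks are equal. For one large $k$, take the reductions defined by $\nu_k$ for $\xi'$ and by $-\nu_k$ for $\xi$.
\end{proof}

\subsection{Identification of the Moduli Spaces}

\begin{thm}\label{thm:homeo}
On each side, the map $\cH_G/K\to\cM_\bullet(G)$ is a homeomorphism.
\end{thm}

\begin{proof}
By \S\ref{ss:stability} and Proposition \ref{prop:KH}, the closure of the isomorphism class of a semistable $\xi$ contains a polystable object which is S-equivalent to $\xi$. By Lemma \ref{lem:sep} it contains only one, up to isomorphism. Passing to a graded object makes the closure smaller, so it does not change this polystable object. Thus every S-equivalence class contains exactly one polystable class, and the map is bijective by Proposition \ref{prop:KH}(iii). It is continuous by Proposition \ref{prop:conv}.

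For the inverse, let $\xi_k\to\xi$ be semistable presentations, and let $\eta_k\in\cH_G$ correspond to $\xi_k$. Then $\ell(\eta_k)$ is bounded. On the Dolbeault side this holds because the characteristic polynomials converge. On the other sides the monodromies converge, and the Betti weights are bounded. For connections the latter follows from Gronwall's inequality, since the maximum principle bounds $z^{\alpha_x}(z\omega_x/dz)z^{-\alpha_x}$ uniformly. Both bounds pass to graded objects, so Proposition \ref{prop:proper} applies.

It remains to show that the limit $\eta$ of any convergent subsequence corresponds to $\xi$. Along a further subsequence, Proposition \ref{prop:conv} gives presentations $\xi_k'\to\xi'$ of the objects of $\eta_k$ and $\eta$. Each $\xi'_k$ is a limit of presentations isomorphic to $\xi_k$. So there are $\xi_k''\cong\xi_k$ with $\xi''_k\to\xi'$. By Lemma \ref{lem:sep}, $\xi$ and $\xi'$ are S-equivalent.
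\end{proof}

\section{Tame Parahoric Nonabelian Hodge Correspondence: Subanalyticity}\label{s:sub}

\subsection{Bounded Families}

\begin{defn}\label{def:family}
Let $S$ be a complex algebraic variety which parametrizes framed logarithmic Higgs bundles, logarithmic connections or local systems of rank $n$, with invariant flags at the punctures. Let $W$ be the closed polyhedron of weakly monotone weights for these flags, of spread at most one in the holomorphic cases. A \emph{bounded family} is a relatively compact subanalytic set $\mathcal A\subset S\times W$, each of whose points $a$ gives the framed object $E(\xi_a)$ of a semistable presentation $\xi_a$.
\end{defn}

By \S\ref{ss:tannaka}, $a$ determines $\xi_a$ up to framed isomorphism. An algebraic family of framed logahoric objects, with weights in the closure of a facet, gives finitely many such $S\times W$. One subdivides the facet according to the order of the weights of $\C^n$ and their integer translates.

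\begin{thm}\label{thm:sub}
Let $\mathcal A$ and $\mathcal A'$ be bounded families on two sides. The set of $(a,a')$ for which $\xi_a$ and $\xi_{a'}$ define the same point of $\cH_G/K$ is definable, and hence subanalytic.
\end{thm}

\subsection{A Local Twistor Space}\label{ss:twistor}
In this subsection and the next, the group is $\GL_n(\C)$, we write $\cH$ for $\cH_{\GL_n(\C)}$, and $|\bD|\ge3$. Put $R=\Hom(\pi_1(\XD,o),\GL_n(\C))$ and
\[
\mathcal S=\Big\{u=(u_{x,i})\in(\R/\Z\times\C)^{n|\bD|} : \sum u_{x,i}=0\Big\}.
\]
Call $\lambda\in\C^*$ \emph{resonant} for $u$ if $\sM(\lambda,u_{x,i})=\sM(\lambda,u_{x,j})$ for some $u_{x,i}\ne u_{x,j}$. The resonant values are discrete in $\C^*$.

Let $\tH\subset\cH\times\mathcal S$ consist of the harmonic bundles with an ordering of the spectrum. It is cut out by the closed condition
\begin{equation}\label{eq:spec}
\det(y-\rho_\lambda(c_x))=\prod_i(y-\sM(\lambda,u_{x,i}))\qquad\text{for all }x\in\bD,\ \lambda\in\C^*.
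\end{equation}
The projection $\tH\to\cH$ is proper, and it is the quotient by a finite permutation group. So it is open, and the spectrum depends continuously on $\eta$.

Fix $(\eta_0,u^0)\in\tH$, and let $\mu\in\{0,1\}$. At each puncture choose numbers $b_0<\dots<b_l=b_0+1$ which are not weights of $E^\mu(\eta_0)$, with exactly one weight between neighbours. For $(\eta,\lambda)$ near $(\eta_0,\mu)$ they are not weights of $E^\lambda(\eta)$. The lattices $E^\lambda_{b_j}(\eta)$ then form a framed logarithmic $\lambda$-connection with flags, which we call $q_\mu(\eta,\lambda)$.

The endomorphisms of $q_\mu(\eta_0,\mu)$ are those of $E^\mu(\eta_0)$, so they are determined by their values at $o$. Framed objects near $q_\mu(\eta_0,\mu)$ thus have no automorphisms. A slice in the Quot scheme construction gives a fine local moduli space $Q_\mu\to\C_\lambda$ for them. It is a classical open subset of a scheme of finite type which carries an algebraic family. The map $q_\mu$ to $Q_\mu$ is continuous, by Proposition \ref{prop:conv} and Remark \ref{rem:quot}. It is holomorphic in $\lambda$, by Theorem \ref{thm:SM}(c).

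Choose a small disc $\Delta_\mu$ about $\mu$ whose boundary contains no value resonant for $u^0$. For $\lambda\in\partial\Delta_\mu$, no two residue eigenvalues of $\lambda^{-1}\DD$ on one lattice $E^\lambda_{b_j}(\eta_0)$ differ by a nonzero integer. Each lattice is therefore Deligne's extension \cite{De} for a choice of logarithms of the monodromy eigenvalues, and this persists in deformations. So the monodromy map from $Q_\mu|_{\lambda\neq0}$ to $\C^*\times R$ is a local isomorphism at these points.

We have $\rho_{-1/\bar\lambda}=(\rho_\lambda^*)^{-1}$. Let $\tau(\lambda,\rho)=(-1/\bar\lambda,(\rho^*)^{-1})$. We glue five pieces along annuli, using the monodromy maps and $\tau$:
\begin{itemize}
\item neighbourhoods in $Q_0$ and $Q_1$ of the graphs of $q_0(\eta_0,\cdot)$ and $q_1(\eta_0,\cdot)$ over $\overline\Delta_0$ and $\overline\Delta_1$;
\item their complex conjugates, over the antipodal discs about $\infty$ and $-1$;
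\item a neighbourhood in $\C^*\times R$ of the graph of $\rho_\lambda(\eta_0)$ over the complement of the four open discs.
\end{itemize}
After shrinking, we obtain a Hausdorff complex space $\mathrm{Tw}\to\mathbb P^1$ with an antiholomorphic involution $\tau$. Each $\eta$ near $\eta_0$ defines a $\tau$-invariant holomorphic section $\sigma_\eta$, which depends continuously on $\eta$.

By Douady \cite{Dou}, the holomorphic sections near $\sigma_{\eta_0}$ form a finite dimensional complex space $Y$, with the uniform topology and a holomorphic evaluation map. Its Zariski tangent space at $\sigma$ is $H^0(\mathbb P^1,N)$. Here $N$ is the dual of $\sigma^*\Omega_{\mathrm{Tw}/\mathbb P^1}$, the locally free sheaf of first order deformations of $\sigma$. Every section has monodromies $\rho_\lambda$ for $\lambda\in\C^*$. Let
\[
Z\subset Y^\tau\times\mathcal S
\]
be the real analytic subset defined by \eqref{eq:spec}, intersected with a small open ball about $(\sigma_{\eta_0},u^0)$. It is definable, and so are the evaluation maps on it.

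At a nonresonant $\lambda$, the filtrations of $L^\lambda(\eta)$ are sums of generalized eigenspaces, so $\rho_\lambda$ and $u$ determine them. By Theorem \ref{thm:SM}(a), the map $(\eta,u)\mapsto(\sigma_\eta,u)$ is injective. Take a compact neighbourhood of $(\eta_0,u^0)$ in $\tH$, and shrink the ball until it misses the image of the boundary. Then an open neighbourhood of $(\eta_0,u^0)$ in $\tH$ is embedded as a \emph{closed} subset of $Z$. We denote it by $\tH\cap Z$.

\subsection{Generic Harmonic Bundles}
Let $\tH^\gen\subset\tH$ and $Z^\gen\subset Z$ be the open subsets where $\rho_1$ is irreducible and every $\rho_1(c_x)$ has distinct eigenvalues.

For $\lambda\ne0$, let $M(\lambda,u)$ be the moduli space of irreducible representations with an invariant complete flag at each puncture, on whose graded pieces $c_x$ acts by the $\sM(\lambda,u_{x,i})$ in a prescribed order. Let $B_x$ be upper triangular matrices with $\prod\det B_x=1$. It is standard that the map
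\[
(A_j,A'_j,C_x)\longmapsto\prod_j[A_j,A'_j]\prod_xC_xB_xC_x^{-1}\in\mathrm{SL}_n(\C)
\]
is a submersion at irreducible tuples: the annihilator of the image of its differential is the commutant in $\mathfrak{sl}_n$. So the irreducible solutions of the surface relation form a manifold which projects submersively to the $B_x$. It follows that $M(\lambda,u)$ is a complex manifold of dimension
\[
m=(2g_X-2)n^2+2+|\bD|(n^2-n),
\]
where $g_X$ is the genus, and that these manifolds form a submersive family over $\mathcal S$. It also follows that the points where all local monodromies are regular matrices are open and dense in $M(\lambda,u)$.

Theorem \ref{thm:homeo} identifies $\tH^\gen/\U(n)$ with the union of the $M(1,u)$ over an open subset of $\mathcal S$. The compact group $\mathrm{PU}(n)$ acts freely on the metrizable space $\tH^\gen$, which is therefore a principal bundle. Hence $\tH^\gen$ is a topological manifold of dimension
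\[
d=\dim\mathcal S+2m+n^2-1.
\]

\begin{prop}\label{prop:generic}
There is a dense set of points of $\tH^\gen\cap Z$ near which $Z$ is a real analytic manifold of dimension $d$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $u$.} Write $u_{x,i}=(a_{x,i},s_{x,i})$. We ask that the $s_{x,i}$ be distinct for each $x$. We also ask that no resonant $\lambda$ satisfy a relation
\[
\prod_x\prod_{i\in I_x}\sM(\lambda,u_{x,i})=1,\qquad 0<|I_x|<n\ \text{ for all }x.
\]
Such a relation means that the polynomials $\mathfrak e(\cdot,v)$ and $\mathfrak e(\cdot,v')$ have a common root, where $v$ lifts some $u_{x,i}-u_{x,j}$ and $v'$ lifts $\sum_x\sum_{i\in I_x}u_{x,i}$. As $|\bD|\ge2$, the pair $(v,v')$ is locally a submersion from $\mathcal S$ to $(\R\times\C)^2$. The resultant is a nonzero polynomial on $(\R\times\C)^2$. So our conditions exclude only a meagre subset of $\mathcal S$. The map $\tH^\gen\to\mathcal S$ is open, so it suffices to treat the fibre over one such $u$. There $\rho_\lambda$ is irreducible at every resonant $\lambda$, since a subrepresentation would give a relation.

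\emph{Step 2: choice of $\eta$.} Let $\lambda$ be resonant. The pairs $(\mathfrak b,\sM)(\lambda,u_{x,i})$ at $x$ are distinct. Fix an order of them which refines the order of the weights. Then the filtration of $L^\lambda(\eta)$ has a unique refinement to an invariant complete flag with this order. So $L^1(\eta)\mapsto L^\lambda(\eta)$ defines a map $M(1,u)\to M(\lambda,u)$. It is continuous by Proposition \ref{prop:conv} and Theorem \ref{thm:homeo}, and injective by Theorem \ref{thm:SM}(a). By invariance of domain it is open. There are countably many resonant values. Hence, outside a meagre subset of $M(1,u)$,
\begin{equation}\label{eq:regular}
\rho_\lambda(c_x)\text{ is a regular matrix for all }x\in\bD\text{ and all }\lambda\in\C^*.
\end{equation}
Let $Y_u\subset Y$ be the locally closed complex analytic set of sections which satisfy \eqref{eq:spec} and have $\rho_1$ irreducible. Partition it into countably many complex manifolds, and map each to $M(1,u)$ by $\sigma\mapsto[\rho_1]$. By Sard's theorem the critical values form a countable union of compact null sets, which is meagre. By Baire's theorem we may take $\eta$, in any given open set of the fibre, such that \eqref{eq:regular} holds and $[\rho_1]$ is not a critical value.

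\emph{Step 3: a bundle on $\mathbb P^1$.} Take $\sigma=\sigma_\eta$. Let $N'\subset N$ be the saturated subsheaf of deformations which preserve the characteristic polynomials of the local monodromies. Changes of frame give a map $\mathfrak{pgl}_n\otimes\mathcal O\to N'$. It is injective on every fibre, because every object $\sigma(\lambda)$ has only scalar endomorphisms. At a resonant $\lambda$ this follows from irreducibility. At the other $\lambda\in\C$, the local monodromies, or the residues if $\lambda=0$, have distinct eigenvalues. So an endomorphism preserves the filtrations, and it is scalar by Theorem \ref{thm:SM}(a). At $\infty$ apply $\tau$.

Thus $N''=N'/(\mathfrak{pgl}_n\otimes\mathcal O)$ is a vector bundle. For general $\lambda$ its fibre is
\[
\operatorname{im}\big(H^1_c(\XD,\End\rho_\lambda)\to H^1(\XD,\End\rho_\lambda)\big).
\]
This space has dimension $m$, and its intersection form $\Omega$ is nondegenerate. By the choice of $\eta$, the space $H^0(N')$ maps onto the tangent space of $M(1,u)$. This map factors through the fibre of $N''$ at $1$, which also has dimension $m$. So $N''$ is generated at $1$ by global sections. It is therefore a sum of line bundles of degree $\ge0$, and $h^0(N'')=m+\deg N''$.

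\emph{Step 4: $\deg N''\le m$.} We locate the poles of $\Omega$. Near a point of $\C^*$, a section of $N'$ gives a holomorphic family of group cocycles. Its value on $c_x$ lies in the image of $\Ad\rho_\lambda(c_x)-1$ for general $\lambda$. By \eqref{eq:regular} this operator has constant rank, so the value has a holomorphic preimage. The cocycle thus lifts holomorphically to a cocycle relative to the boundary. Hence $\Omega$ is holomorphic on $\C^*$.

Near $\lambda=0$, forget the flags, and represent a section of $N'$ by a \v Cech cocycle $(\dot g_x,\dot\omega,\dot\omega_x)$ which is holomorphic in $\lambda$. Here $\dot\omega$ is a holomorphic form on $\XD$, $\dot\omega_x$ is a logarithmic form on the disc, and $\dot\omega-\dot\omega_x=\DD\dot g_x$ on the punctured disc. The eigenvalues of the residue are distinct and are not deformed. So after adding a coboundary, $\dot\omega_x$ has no pole.

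For nonresonant $\lambda\neq0$ we can solve $\dot\omega_x=\DD f_x$, with $f_x$ holomorphic and zero at $x$. The cohomology class is that of $\dot\omega/\lambda$, and near $x$ it has the primitive $\dot g_x+f_x$. For a second section, marked by primes, we get, up to a constant factor,
\[
\lambda\,\Omega=\sum_x\Res_x\tr\big((\dot g_x+f_x)\dot\omega'\big)
=\sum_x\Res_x\tr\big(\dot g_x\dot\omega'-\dot\omega_x\dot g_x'\big).
\]
The second equality uses $\dot\omega'=\dot\omega'_x+\DD\dot g'_x$ and integration by parts. The last expression is holomorphic at $\lambda=0$. So $\Omega$ has at most a simple pole at $0$, and by $\tau$ also at $\infty$. It is therefore a generically nondegenerate pairing $N''\otimes N''\to\mathcal O(2)$. Its determinant gives $2\deg N''\le2m$.

\emph{Step 5: conclusion.} We have shown that $h^0(N')\le n^2-1+2m$. A solution of the linearized equations of $Z$ with $\dot u=0$ is a $\tau$-invariant section of $N'$. So these solutions form a space of real dimension at most $d$, and near $(\sigma_\eta,u)$ the set $Z$ lies in a real analytic manifold of dimension at most $d$. It also contains the $d$-manifold $\tH^\gen\cap Z$. By invariance of domain the three sets agree near this point.
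\end{proof}

\begin{cor}\label{cor:closure}
The closure $Z_1$ of $\tH^\gen\cap Z$ in $Z$ is definable, and it is contained in $\tH\cap Z$. The framed filtered objects $E^0(\eta)$, $E^1(\eta)$ and $L^1(\eta)$ are given by definable maps from $Z_1$ to spaces $S\times W$ as in Definition \ref{def:family}, with bounded weights.
\end{cor}

\begin{proof}
Let $Z^\circ$ be the definable set of points of $Z^\gen$ near which $Z$ is a $C^1$ submanifold of dimension $d$. The set $\tH\cap Z^\circ$ is closed in $Z^\circ$, and it is open by invariance of domain. So it is a union of connected components, and it is definable. By Proposition \ref{prop:generic} its closure is $Z_1$. This lies in $\tH\cap Z$, which is closed.

For $\mu=0,1$, the point $\sigma(\mu)\in Q_\mu$ gives the lattice $E^\mu_{b_0}$, and $u$ gives the weights. It remains to find the flags. Choose the lifts $\tilde u_i$ with $b_0<\mathfrak p(\mu,\tilde u_i)<b_0+1$, and let $c$ be a number in this interval which is not a weight. For $\lambda\ne\mu$ near $\mu$, distinct $\tilde u_i$ have distinct $\mathfrak e(\lambda,\tilde u_i)$. So the image of $E^\lambda_c$ in the fibre of $E^\lambda_{b_0}$ at the puncture is a sum of generalized eigenspaces of the residue, namely those for the $\mathfrak e(\lambda,\tilde u_i)$ with $\mathfrak p(\mu,\tilde u_i)>c$. By Theorem \ref{thm:SM}(c), its limit as $\lambda\to\mu$ is the image of $E^\mu_c$.

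In the same way, by Proposition \ref{prop:conv}, the steps of the filtration of $L^1$ are limits as $\lambda\to1$ of sums of generalized eigenspaces of $\rho_\lambda(c_x)$. Limits of definable families are definable. For $S$ take the disjoint union, over the finitely many flag types, of the varieties of invariant flags.
\end{proof}

\begin{lem}\label{lem:dense}
Suppose that $L^1(\eta)$ has weights zero at two punctures $y_1,y_2$. Then $(\eta,u)$ lies in the closure of $\tH^\gen$, for every ordering $u$ of the spectrum.
\end{lem}

\begin{proof}
Keep the $\gamma_x$ fixed and vary $\rho$. Eliminating $c_{y_2}$ shows that the Betti presentations with these $\gamma_x$ form the irreducible variety $\GL_n(\C)^{2g_X+1}\times\prod_{x\ne y_1,y_2}P(\gamma_x)$. Distinctness of the eigenvalues at one puncture is a nonempty Zariski open condition. So is irreducibility, because $|\bD|\ge3$, and a general matrix has no common invariant subspace with a given matrix with distinct eigenvalues. Hence $L^1(\eta)$ is a limit of presentations satisfying all these conditions. They are stable of degree zero. Now use Theorem \ref{thm:homeo} and the openness of $\tH\to\cH/\U(n)$.
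\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Add two punctures, and give all objects weight zero and trivial residue or monodromy there. This does not change which pairs correspond. As in the proof of Theorem \ref{thm:homeo}, $\ell$ is bounded on the framed harmonic $G$-bundles which correspond to members of $\mathcal A$. With all orderings of their spectra, they form a relatively compact subset of $\tH$. By Lemma \ref{lem:dense} it lies in the closure of $\tH^\gen$. So it is covered by finitely many sets $Z_1$ as in Corollary \ref{cor:closure}. Let $Z_2$ be their disjoint union.

Let $a\in\mathcal A$, and let $E'$ be a framed filtered object of rank $n$ on the same side. Write $a\rightsquigarrow E'$ if there are a hermitian $\nu\in\Lie\Gamma$ and an element $g\in\Gamma$ such that
\begin{itemize}
\item $F(\nu)$ extends to a filtration of $E(\xi_a)$ by subobjects of degree zero;
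\item $g$ extends to an isomorphism from the associated graded to $E'$.
\end{itemize}
This relation is semialgebraic when both objects move in algebraic families with bounded weights. Indeed, the subbundles involved have bounded degree, so they and the isomorphisms are parametrized by Quot and Hom schemes of finite type. The conditions on the weights are piecewise linear, and the Tarski--Seidenberg theorem applies.

We claim that $a$ and $a'$ correspond exactly when there is a point of $Z_2$ whose harmonic bundle $\eta$ has objects $E'$ and $E''$, on the two sides, with $a\rightsquigarrow E'$ and $a'\rightsquigarrow E''$. If they correspond, take their common harmonic $G$-bundle. Conversely, given such an $\eta$, the framed object $E'$ comes from a presentation which is S-equivalent to $\xi_a$. By Proposition \ref{prop:KH}(ii), $\eta$ is a harmonic $G$-bundle. Framed semistable $G$-objects are determined by their objects of rank $n$, so $\eta$ corresponds to both $a$ and $a'$. The claim describes the set in question by a first order formula in definable data.
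\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arc}]
By Proposition \ref{prop:conv}, the corresponding Betti presentations can be chosen of bounded norm. The semistable Betti presentations of norm at most a constant form a semialgebraic bounded family. By Theorems \ref{thm:homeo} and \ref{thm:sub}, the function $\tr\rho_\tau(c)$ is continuous and definable. Such a function of one variable has a convergent Puiseux expansion \cite{BM,DM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
The Betti presentations with all $\gamma_x=0$ form a closed saturated set of semistable presentations. Its quotient is the character variety. By Theorem \ref{thm:SM}(b), the condition $\gamma_x=0$ corresponds to $\operatorname{Re}s_{x,i}=0$ for all $i$. Multiplying $\omega$ by a positive number preserves this condition, and it is jointly continuous on presentations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
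An object has type $(\alpha,s)$ when, in every representation of $G$, its weights and graded eigenvalues are those attached by Theorem \ref{thm:SM}(b) to the pairs $(\varpi(\alpha),\varpi(s))$, where $\varpi$ runs over the weights of the representation. So the correspondence preserves the type.

Let $S\to M$ be the good quotient. Each compact subset of $M$ lies in the image of a compact subset of $S$ \cite{Ne}. By Remark \ref{rem:quot}, the injection $M\to\cM_\bullet(G)$ is therefore continuous. Conversely, a convergent sequence in its image has, along a subsequence, convergent presentations. In the holomorphic cases their weights lie in a discrete set, so they are eventually constant. By Remark \ref{rem:quot} again, the sequence converges in $M$. Thus $M$ and $M'$ carry the subspace topologies, and they are homeomorphic by Theorem \ref{thm:homeo}.

Locally the graph is the image, under a morphism, of a set as in Theorem \ref{thm:sub}. So it is subanalytic. By the \L ojasiewicz inequality \cite{BM}, a continuous subanalytic map is locally H\"older. This applies to the map and to its inverse.
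\end{proof}

\end{document}
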